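\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\head}[1]{\medskip\noindent{\textbf{\sffamily #1}}}

\title{Galois actions on degenerations of Calabi-Yau varieties}
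\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galois group of the residue field permutes the strata of a minimal
degeneration of a log Calabi-Yau pair in characteristic zero. We prove that the
order of this permutation group divides the Euler characteristic of every
coherent sheaf on the generic fibre, up to a factor depending only on the
dimension. In particular, it is bounded by the dimension for hyperk\"ahler
manifolds, for even dimensional strict Calabi-Yau manifolds, and whenever there
is a smooth rational point. As a consequence, we bound the Stein degree of
vertical divisors on log Calabi-Yau fibrations that are not of Fano type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

All fields have characteristic zero, and all boundaries have rational
coefficients.

\head{Splitting of degenerate fibres.}
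When a variety degenerates over a discrete valuation ring, the Galois group of
the residue field permutes the geometric components of the special fibre. For an
elliptic curve, the Kodaira--N\'eron list shows that this permutation group has
order at most $6$, although the number of components is unbounded. For genus one
curves without a rational point, the group can be arbitrarily large. In higher
dimensions there is no list of degenerations, and the problem is to decide what
controls the group.

By a \emph{log Calabi-Yau fibration} $(X,B)\to Z$ over a field $k$ we mean a log
canonical (lc) pair together with a contraction satisfying
$K_X+B\sim_{\QQ}0/Z$. Let $T\subset Z$ be a prime divisor and put
$\kappa=k(T)$. We call the fibration \emph{minimal along $T$} if $(X,B)$ is dlt
and every prime divisor mapping onto $T$ has coefficient one in $B$. Such a
birational model always exists (Proposition~\ref{p-model}). Its \emph{strata}
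are the irreducible components of the schemes $W\times_T\spec\bar\kappa$, where
$W$ runs over the lc centres of $(X,B)$ with image $T$. We write
\begin{itemize}
\item $\Gamma$ for the group of permutations of the strata induced by
$\Gal(\bar\kappa/\kappa)$, and
\item $\DD$ for the dual complex of the geometric fibre $X_{\bar\kappa}$.
\end{itemize}
Thus $|\Gamma|$ is the degree of the smallest extension of $\kappa$ over which
all strata are defined. For a degeneration of Calabi-Yau manifolds, $\DD$ is the
essential skeleton \cite{NX16}.

Throughout, $F$ is a smooth projective $k(Z)$-variety birational to the generic
fibre of $X\to Z$. Following \cite{ELW15,Kol13b}, consider
\[
e(F)\coloneqq\gcd\{\chi(F,\mathcal F)\mid
\mathcal F\text{ is a coherent sheaf on }F\}.
\]
This birational invariant divides $\chi(\OO_F)$, the topological Euler
characteristic, and the degree of every closed point of $F$.

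\begin{theorem}\label{t-main}
For each $d\in\NN$ there is $N(d)\in\NN$ with the following property.

Let $(X,B)\to Z$ be a log Calabi-Yau fibration of relative dimension $d$ over a
field $k$, minimal along a prime divisor $T$. Then $|\Gamma|$ divides both
\[ N(d)\cdot e(F)\quad\text{and}\quad N(d)\cdot\chi(\DD). \]
\end{theorem}

The linear dependence on $e(F)$ cannot be improved (Example~\ref{ex-sharp}). In
many cases the theorem gives a bound involving only the dimension, with no
polarisation and no boundedness assumption on the fibres.

\begin{theorem}\label{t-uniform}
In the situation of Theorem~\ref{t-main}, we have $|\Gamma|\le 2^dN(d)$ as soon
as one of the following holds:
\begin{itemize}
\item[\emph{(i)}] $F$ has a zero-cycle of degree one;
\item[\emph{(ii)}] $\chi(\OO_F)\neq0$;
\item[\emph{(iii)}] $k=\CC$, and for every odd $i$ the local monodromy around
$T$ on the $i$-th cohomology of a general fibre of a resolution of $X$ has no
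Jordan block of size $i+1$.
\end{itemize}
\end{theorem}

Case (ii) covers rationally connected varieties, K3 and Enriques surfaces,
hyperk\"ahler manifolds, and strict Calabi-Yau manifolds of even dimension. Case
(iii) covers the non-maximal degenerations of strict Calabi-Yau manifolds of odd
dimension.

\head{Vertical divisors beyond Fano type.}
For a prime divisor $S\subset X$ with image $T\subset Z$, let $\nn(S/T)$ be the
number of irreducible components of the geometric generic fibre of $S\to T$.
This is the Stein degree of the normalisation of $S$ over $T$. Birkar asked
whether Stein degrees of vertical components of $B$ are bounded when their
coefficients are bounded from below \cite[page~8]{Bir22}. For fibrations of Fano
type, Birkar and Qu proved this when $T$ is a divisor \cite{BQ25a,BQ26}, and
Jiang and Qu proved it in every codimension \cite{JQ26}. In general it is false
\cite{BQ25b}. The next theorem removes the Fano type hypothesis, and shows that
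over a base of klt type the failure is accounted for by $e(F)$.

\begin{theorem}\label{t-vertical}
For each $n\in\NN$ and $t\in(0,1]$ there is $M(n,t)\in\NN$ with the following
property.

Let $(X,B)\to Z$ be a log Calabi-Yau fibration over a field $k$ with
$\dim X=n$. Let $S$ be a vertical component of $B$ with coefficient $\ge t$, and
let $T$ be its image. Assume that $(Z,\Delta)$ is klt near the generic point of
$T$ for some $\Delta\ge0$. Then
\[ \nn(S/T)\quad\text{divides}\quad M(n,t)\cdot e(F). \]
In particular, $\nn(S/T)\le2^nM(n,t)$ in cases \emph{(i)} and \emph{(ii)} above.

If $T$ is a divisor, then $n$ can be taken to be the relative dimension, and the
last inequality also holds in case \emph{(iii)}.
\end{theorem}

The assumption on $Z$ is automatic when $T$ is a divisor. For Fano type
fibrations it also holds, and there $e(F)=1$. The theorem has a geometric
counterpart for automorphisms.

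\begin{corollary}\label{c-group}
Let $(X,B)\to Z$ be a log Calabi-Yau fibration of relative dimension $d$ over an
algebraically closed field, where $Z$ is a curve and $\chi(\OO_F)\ne0$. Let $G$
be a finite group acting on $(X,B)$ over $Z$. Then the $G$-orbit of a vertical
component of $B$ with coefficient $\ge t$ has at most $2^dM(d,t)$ elements.
\end{corollary}

\head{Method and limitations.}
We show that $\Gamma$ acts freely on complete flags of strata. This uses
Koll\'ar's theorem on $\PP^1$-links \cite{Kol13}, which also underlies the
pseudo-manifold property of dual complexes in \cite{NX16,KX16}. The bound on
Stein degree over arbitrary fields \cite{BQ26,OAI26} then bounds the stabiliser
of every component. Hence all orbits have the same size up to a bounded factor,
however long the chains of components joining them, and an Euler characteristic
detects this common size. In Theorem~\ref{t-vertical}, the passage to
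coefficients less than one adapts an argument of \cite[\S7]{BQ26}, and the
reduction to codimension one follows \cite{JQ26}. Since we use theorems of these
two papers, we do not obtain independent proofs of them.

Among simply connected Calabi-Yau manifolds, one case is not covered by
Theorem~\ref{t-uniform}: that in which a strict Calabi-Yau factor of odd
dimension degenerates maximally and $F$ has no zero-cycle of degree one. There
we prove only the bound in terms of $e(F)$, and we do not know whether the
dimension alone suffices.

\section{\bf Preliminaries}

\subsection{Conventions}
A variety is quasi-projective and geometrically integral. Prime divisors and lc
centres need not be geometrically integral. A contraction is a projective
morphism $f\colon X\to Z$ of normal varieties with $f_*\OO_X=\OO_Z$. For pairs
we follow \cite{Kol13}. In particular, the irreducible components of a simple
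normal crossing (snc) divisor are regular. We do not count $X$ itself as an lc
centre of $(X,B)$.

\subsection{Geometric components}\label{ss-components}
Let $S\to T$ be a dominant morphism of integral schemes of finite type over $k$.
The absolute Galois group of $k(T)$ acts transitively on the irreducible
components of the geometric generic fibre. Their number $\nn(S/T)$ is the degree
over $k(T)$ of its algebraic closure in $k(S)$, so it is a birational invariant.

For a factorisation $S\to T'\to T$ into dominant morphisms,
\begin{equation}\label{e-tower}
\nn(S/T)\quad\text{divides}\quad\nn(S/T')\cdot\nn(T'/T).
\end{equation}
Indeed, let $L'\subseteq L$ be the algebraic closures of $k(T)$ in $k(T')$ and
in $k(S)$. Then $L\cdot k(T')$ is a subfield of $k(S)$ of degree $[L:L']$ over
$k(T')$. Hence $[L:L']$ divides $\nn(S/T')$.

We use the following two boundedness results.

\begin{theorem}[{\cite[Theorem~1.1]{BQ26}, \cite{OAI26}}]\label{t-horizontal}
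Given $d\in\NN$ and $t\in(0,1]$, there is $H(d,t)\in\NN$ as follows. If $(V,B)$
is a projective lc pair of dimension $d$ over any field $L$, with
$K_V+B\sim_{\QQ}0$, then $\nn(P/\spec L)\le H(d,t)$ for each component $P$ of
$B$ with coefficient $\ge t$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{JQ26}}]\label{t-birational}
Given $n\in\NN$ and $t\in(0,1]$, there is $H'(n,t)\in\NN$ as follows. Let
$Z'\to Z$ be a birational contraction of Fano type in dimension $n$ over any
field. Let $(Z',B'+\mathbf M)$ be a generalised lc pair with
$K_{Z'}+B'+\mathbf M_{Z'}\sim_{\mathbb R}0/Z$. Then $\nn(T'/T)\le H'(n,t)$ for
each component $T'$ of $B'$ with coefficient $\ge t$ and image $T$.
\end{theorem}

\subsection{Euler characteristics}
For any non-empty projective scheme $V$ over a field, define $e(V)$ by the
formula in the introduction.

\begin{lemma}\label{l-e}
If $V$ and $F$ are birational projective varieties and $F$ is smooth, then
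$e(V)$ divides $e(F)$.
\end{lemma}

\begin{proof}
Take a common resolution $p\colon F'\to F$, $q\colon F'\to V$. For a vector
bundle $\mathcal E$ on $F$,
\[
\chi(F,\mathcal E)=\chi(F',p^*\mathcal E)
=\sum_i(-1)^i\chi(V,R^iq_*p^*\mathcal E).
\]
Every coherent sheaf on $F$ has a finite resolution by vector bundles.
\end{proof}

\begin{lemma}\label{l-hodge}
Let $(V,B)$ be a projective lc pair of dimension $d$ with $K_V+B\sim_{\QQ}0$,
and let $F$ be a smooth projective birational model of $V$. Then
$h^i(F,\OO_F)\le\binom di$ for all $i$. In particular, $|\chi(\OO_F)|\le2^d$.
\end{lemma}

\begin{proof}
By the Lefschetz principle we work over $\CC$. Passing to a dlt model, we may
assume that $V$ is $\QQ$-factorial. Since $H^0(F,\Omega_F^i)$ embeds in
$H^0(V,\Omega_V^{[i]})$, Hodge symmetry shows that it is enough to bound the
latter space.

Fix an ample class on $V$. For a $\QQ$-factorial projective lc pair with
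$-(K_V+B)$ nef, every torsion-free quotient of the tangent sheaf has
non-negative degree \cite[Theorem~1.4]{Ou23}. So the maximal slope of
$\Omega_V^{[1]}$ is $\le0$, and hence so is that of $\Omega_V^{[i]}$. Let
$s_1,\dots,s_\rho$ be a maximal set of sections of $\Omega_V^{[i]}$ that are
independent at the generic point, and let $\mathcal G$ be the saturated subsheaf
they span. As $\deg\mathcal G\le0$, the section $s_1\wedge\dots\wedge s_\rho$ of
$\det\mathcal G$ has no zeros in codimension one. Any other section is therefore
$\sum f_js_j$ with all $f_j$ regular in codimension one, so constant. Thus
$h^0(V,\Omega_V^{[i]})=\rho\le\binom di$.
\end{proof}

\subsection{Two facts from birational geometry}
Let $Y\to V$ be a contraction. A vertical divisor $G$ on $Y$ is \emph{very
exceptional} if every prime divisor of $V$ is the image of some prime divisor of
$Y$ that is not a component of $G$. The first fact is a form of
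\cite[Theorem~3.4]{Bir12} over an arbitrary field; compare the proof of
\cite[Lemma~3.14]{BQ26}.

\begin{lemma}\label{l-contract}
Let $(Y,\Delta)$ be a $\QQ$-factorial dlt pair, and let $Y\to V$ be a
contraction with $K_Y+\Delta\sim_{\QQ}G/V$ for some $G\ge0$. Assume that $G$ is
very exceptional over an open set $V^\circ\subseteq V$. Then finitely many steps
of a $(K_Y+\Delta)$-MMP over $V$ lead to a $\QQ$-factorial dlt pair on which the
transform of $G$ is zero over $V^\circ$. Only components of $G$ are contracted.
\end{lemma}

\begin{proof}
The MMP with scaling of an ample divisor exists and preserves $\QQ$-factorial
dlt pairs \cite[Corollary~3.12]{BQ26}. Its extremal rays are $G$-negative. So it
contracts only components of $G$ and cannot end with a Mori fibre space, and $G$
stays very exceptional over $V^\circ$. By \cite[Lemma~3.13]{BQ26}, either the
MMP terminates or the scaling numbers tend to zero. In both cases we reach a
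model on which the transform $G'$ of $G$ is a limit of movable classes over $V$.

Extend the ground field to an uncountable algebraically closed one. Then $G'$ is
nef on the very general contracted curves of each of its components. By the
general negativity lemma \cite[Lemma~3.3]{Bir12}, an effective very exceptional
divisor with this property is zero. Hence $G'=0$ over $V^\circ$.
\end{proof}

\begin{lemma}\label{l-codim2}
Let $(Y,B)$ be an lc pair with $Y$ klt, and let $J\subset Y$ be an integral
subscheme of codimension two.
\begin{itemize}
\item[\emph{(1)}] At most $2/t$ components of $B$ with coefficient $\ge t$
contain $J$.
\item[\emph{(2)}] Suppose that $J$ lies on a component $E$ with coefficient one
and on another component with coefficient $\ge t$. Define $B_{E^{\nor}}$ by
adjunction to the normalisation $E^{\nor}$. Then every prime divisor of
$E^{\nor}$ over $J$ has coefficient $\ge t$ in $B_{E^{\nor}}$.
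\end{itemize}
\end{lemma}

\begin{proof}
We may work over $\CC$ and cut down to a surface germ at a general point of a
component of $J$. This germ is klt, so it is the quotient of a smooth germ by a
finite group acting freely outside the origin. The pullback of $B$ to the smooth
germ is lc, so it has multiplicity $\le2$. This proves (1).

In (2), the same inequality forces the preimage $\tilde E$ of $E$ to be a smooth
curve. The different on $\tilde E$ has coefficient $\beta\in[t,1]$ at the
origin. If $m$ is the ramification index of $\tilde E\to E^{\nor}$, then the
coefficient on $E^{\nor}$ is $1-(1-\beta)/m\ge\beta$.
\end{proof}

\section{\bf The Galois action on strata}\label{s-strata}

In this section $(X,B)\to Z$ has relative dimension $d$ and is minimal along
$T$.

\subsection{The structure of the fibre}\label{ss-structure}
Let $E_1,\dots,E_m$ be the irreducible components of $X_\kappa$ with their
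reduced structures. They are the generic fibres of the prime divisors mapping
onto $T$. Let $s_i$ be the number of irreducible components of
$E_i\otimes_\kappa\bar\kappa$, and put
\[ s\coloneqq\gcd(s_1,\dots,s_m). \]
We call the irreducible components of $X_{\bar\kappa}$ the \emph{maximal
strata}. A stratum is \emph{minimal} if it contains no other stratum.

The lc centres of codimension $c$ of a dlt pair are the irreducible components
of the intersections of $c$ components of $\lfloor B\rfloor$. They are normal,
and they inherit dlt structures by adjunction
\cite[Theorems~4.16 and~4.19]{Kol13}. This has the following consequences.
\begin{itemize}
\item[(a)] Each $E_i$ is normal. So its geometric components are disjoint, and
$H^0(E_i,\OO_{E_i})$ is a field of degree $s_i$ over $\kappa$.
\item[(b)] Each stratum $W$ carries a projective dlt pair $(W,B_W)$ with
$K_W+B_W\sim_{\QQ}0$. Its lc centres are the strata properly contained in $W$.
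The pair is defined over any subextension of $\bar\kappa/\kappa$ over which $W$
is defined.
\item[(c)] If $M\subseteq V$ are strata, then the strata between $M$ and $V$
correspond, reversing inclusions, to the subsets of the set of components of
$\lfloor B_V\rfloor$ through $M$.
\item[(d)] If two distinct maximal strata meet, then their intersection contains
a stratum that has codimension one in both and lies in no third maximal stratum.
\end{itemize}

We also need \cite[Theorem~4.40]{Kol13}: the minimal lc centres of a projective
dlt pair $(V,B_V)$ with $K_V+B_V\sim_{\QQ}0$ are $\PP^1$-linked. A direct link
is crepant birational to a plt pair whose reduced boundary has two components,
so it has exactly two lc places. We therefore obtain the following.
\begin{itemize}
\item[(e)] Any two minimal strata in a maximal stratum $V$ are joined by a
sequence of minimal strata in which consecutive members $M,M'$ are divisors on a
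stratum $W\subseteq V$, and are the only strata properly contained in $W$.
\end{itemize}

A \emph{flag} is a chain of strata $W_0\supset W_1\supset\dots\supset W_r$ in
which $W_0$ is maximal, $W_r$ is minimal, and each $W_{j+1}$ is a divisor on
$W_j$. By (b) and (c), every stratum belongs to a flag.

\begin{lemma}\label{l-rigid}
An element $\sigma\in\Gamma$ that fixes every member of some flag is the
identity.
\end{lemma}

\begin{proof}
\emph{Step~1}.
Suppose that $\sigma$ fixes a flag from $V$ down to $M$. A permutation of a
finite set that preserves a maximal chain of subsets is trivial. So by (c),
$\sigma$ fixes all strata between $M$ and $V$.

\medskip
\emph{Step~2}.
We show that $\sigma$ fixes every stratum in $V$. Let $M'$ and $W$ be as in (e).
By Step~1, $\sigma$ fixes $M$ and every stratum between $W$ and $V$. It must
then fix $M'$, the only other stratum properly contained in $W$. Thus $\sigma$
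fixes a flag from $V$ down to $M'$. By (e), the same holds for every minimal
stratum of $V$. Each stratum of $V$ contains a minimal one, so Step~1 gives the
claim.

\medskip
\emph{Step~3}.
Let $V'\ne V$ be a maximal stratum meeting $V$, and take $W\subseteq V\cap V'$
as in (d). By Step~2, $\sigma$ fixes $W$ and all strata in $W$. The only maximal
strata containing $W$ are $V$ and $V'$, so $\sigma$ also fixes $V'$. Hence
$\sigma$ fixes a flag beginning with $V'\supset W$, and Step~2 applies to $V'$.
Since $X_{\bar\kappa}$ is connected, we reach all maximal strata in this way.
\end{proof}

\begin{proposition}\label{p-stabiliser}
Put $C(d)\coloneqq\prod_{j=1}^dH(j,1)$. Then $|\Gamma|$ divides $C(d)!\cdot s$.
\end{proposition}

\begin{proof}
Fix $i$, and choose a flag $W_0\supset\dots\supset W_r$ in which $W_0$ is a
geometric component of $E_i$. Let $G_j\subseteq\Gal(\bar\kappa/\kappa)$ be the
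subgroup fixing each of $W_0,\dots,W_j$, and let $\kappa_j$ be its fixed field.
Then $G_0$ has index $s_i$. By Lemma~\ref{l-rigid}, $G_r$ is the kernel of the
map onto $\Gamma$.

Let $j<r$. By (b), $(W_j,B_{W_j})$ comes from a projective lc pair of dimension
$d-j$ over $\kappa_j$ whose log canonical divisor is $\QQ$-linearly trivial. The
$G_j$-orbit of $W_{j+1}$ is the set of geometric components of a prime divisor
with coefficient one in the boundary of that pair. Theorem~\ref{t-horizontal}
gives $[G_j:G_{j+1}]\le H(d-j,1)$. Consequently
\[ |\Gamma|=s_i\cdot[G_0:G_r]\quad\text{with}\quad[G_0:G_r]\le C(d). \]
So $|\Gamma|$ divides $C(d)!\cdot s_i$ for every $i$.
\end{proof}

\begin{proposition}\label{p-euler}
The number $s$ divides $e(F)$ and $\chi(\DD)$.
\end{proposition}

\begin{proof}
Let $R$ be the local ring of $Z$ at the generic point of $T$. It is a discrete
valuation ring with fraction field $K=k(Z)$. Any coherent sheaf on $X_K$ extends
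to a coherent sheaf $\mathcal F$ on $X_R$ without $R$-torsion. This sheaf is
flat over $R$, so
\[ \chi(X_K,\mathcal F_K)=\chi(X_\kappa,\mathcal F_\kappa). \]
Some product of powers of the ideal sheaves of the $E_i$ annihilates
$\mathcal F_\kappa$. Hence $\mathcal F_\kappa$ has a finite filtration in which
each quotient is a coherent sheaf on some $E_i$. By (a), the cohomology groups
of such a quotient are vector spaces over a field of degree $s_i$ over $\kappa$.
Thus $s$ divides $e(X_K)$, which divides $e(F)$ by Lemma~\ref{l-e}.

By (a), the $j$-cells of $\DD$ are the geometric connected components of the
intersections $E_I=\bigcap_{i\in I}E_i$ with $|I|=j+1$. For $i\in I$, the set of
cells belonging to $E_I$ maps equivariantly to the transitive Galois set of
geometric components of $E_i$. Its cardinality is therefore a multiple of $s_i$.
So $s$ divides the number of $j$-cells for every $j$.
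\end{proof}

\section{\bf Cohomology of the dual complex}

Here $k=\CC$, and $(X,B)\to Z$ is minimal along $T$. Let $Y\to X$ be a
resolution. Restrict $Y\to Z$ to a small general disc meeting $T$ transversally
at a general point $z$. Denote by $H^i_{\lim}$ the limit mixed Hodge structure
of this family \cite{Sch73}, and by $\mathsf W_\bullet$ the weight filtrations.

The subspace $\mathsf W_0H^i_{\lim}$ is the image of the $i$-th power of the
logarithm of the unipotent part of the monodromy. So it is non-zero exactly when
there is a Jordan block of size $i+1$. It has Hodge type $(0,0)$, whence
\begin{equation}\label{e-weight}
\dim\mathsf W_0H^i_{\lim}\le h^i(F,\OO_F).
\end{equation}
Passing to a higher resolution adds a variation of Hodge structure with no
$(0,i)$-part. Therefore $\mathsf W_0H^i_{\lim}$, and condition (iii) of
Theorem~\ref{t-uniform}, depend only on the birational class of $X$ over $Z$.

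The next estimate is of a standard kind; compare \cite{NX16,KX16}.

\begin{lemma}\label{l-dual}
For $i>0$ we have $\dim H^i(\DD,\QQ)\le\dim\mathsf W_0H^i_{\lim}$.
\end{lemma}

\begin{proof}
Since $(X,B)$ is dlt, we can take $Y\to X$ to be a log resolution that is an
isomorphism over the generic point of each lc centre. Let $P\subset Y$ be the
union of the birational transforms of the prime divisors of $X$ mapping onto
$T$. As $z$ is general, $P_z$ is a projective snc scheme, and $P_z\to X_z$
identifies the dual complexes of both with $\DD$.

The edge maps of the Mayer--Vietoris spectral sequences, for the coverings of
$X_z$ and $P_z$ by their irreducible components, are compatible. The edge map
for $P_z$ thus factors as
\[ H^i(\DD,\QQ)\to H^i(X_z,\QQ)\to H^i(Y_z,\QQ)\to H^i(P_z,\QQ). \]
Since $P_z$ is snc, this composite is an isomorphism onto
$\mathsf W_0H^i(P_z,\QQ)$. Morphisms of mixed Hodge structures are strict, so
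$\mathsf W_0H^i(Y_z,\QQ)$ maps onto $\mathsf W_0H^i(P_z,\QQ)$.

Take a semistable reduction of the family over the disc, with a morphism to that
family, and let $Y'_0$ be its central fibre. The two total spaces are manifolds
retracting onto their central fibres, and the map between them is proper,
surjective and generically finite. So $H^i(Y_z,\QQ)\to H^i(Y'_0,\QQ)$ is
injective. By the Clemens--Schmid sequence \cite{Cle77}, the kernel of
$H^i(Y'_0,\QQ)\to H^i_{\lim}$ has weight $i>0$. Hence $\mathsf W_0H^i(Y_z,\QQ)$
embeds in $\mathsf W_0H^i_{\lim}$.
\end{proof}

\section{\bf Models with prescribed fibre}

In this section $(X,B)\to Z$ is any log Calabi-Yau fibration of relative
dimension $d\ge1$. We fix a birational contraction $Z'\to Z$ and a prime divisor
$T'\subset Z'$, and we shrink $Z'$ freely around the generic point of $T'$.

\begin{proposition}\label{p-model}
There is a log Calabi-Yau fibration over $Z'$, birational to $X$ over $Z$, that
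is minimal along $T'$.

Suppose in addition that $S$ is a component of $B$ with coefficient $\ge t$,
whose valuation restricts on $k(Z)$ to a positive multiple of that of $T'$. Then
the fibration can be chosen so that
\[ \nn(S/T')\quad\text{divides}\quad A(d,t)\cdot|\Gamma|, \]
where $A(d,t)\coloneqq H(d,t)!\cdot\lfloor2/t\rfloor!$ and $\Gamma$ is the group
attached to this fibration.
\end{proposition}

\begin{proof}
\emph{Step~1}.
We first produce a component of coefficient one over $T'$. Take a log resolution
$W\to X$ with a morphism $g\colon W\to Z'$. Write $K_W+B_W$ for the pullback of
$K_X+B$, and arrange that $\Supp B_W\cup g^{-1}(T')$ is snc. Shrink $Z'$ so that
$T'$ is Cartier and every vertical component of $B_W$ or $g^*T'$ maps onto $T'$.

Let $c\ge0$ be the largest number such that all coefficients of
\[ C\coloneqq B_W+c\,g^*T' \]
are $\le1$. Then $K_W+C\sim_{\QQ}0/Z'$, and some component $E$ of $g^*T'$ has
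coefficient one in $C$. If $S$ is given, it is a component of $g^*T'$ with
coefficient $\ge t$ in $C$.

\medskip
\emph{Step~2}.
Let $\mathcal P$ be $\{E\}$ or $\{E,S\}$. We construct a log Calabi-Yau
fibration $(Y,B_Y)\to Z'$, with $Y$ klt and $\QQ$-factorial, whose prime
divisors over $T'$ are exactly the members of $\mathcal P$. Their coefficients
in $B_Y$ will be the same as in $C$.

Write $g^*T'=P+Q$, where $P$ is the part supported on the members of
$\mathcal P$. Write $C=C^+-C^-$ with $C^\pm\ge0$ having no common component. For
a small rational $\epsilon>0$, the divisor $\Delta=C^+-\epsilon P$ is effective,
$(W,\Delta)$ is dlt, and
\[ K_W+\Delta\sim_{\QQ}G\coloneqq C^-+\epsilon Q\quad\text{over }Z'. \]
The support of $G$ contains all components of $Q$ and no member of $\mathcal P$.
Its horizontal components are exceptional over $X$, because $B\ge0$.

Let $X'$ be the normalisation of the main component of $X\times_ZZ'$. Let
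$U\subseteq Z'\setminus T'$ be a non-empty open set that maps isomorphically
onto its image in $Z$. Apply Lemma~\ref{l-contract} to $W\to X'$ and the
preimage of $U$ in $X'$. This contracts the horizontal part of $G$. What remains
of $G$ lies over $T'$ and does not contain $E$, so it is very exceptional over
$Z'$. Applying the lemma again, now over $Z'$, we contract all of $G$.

Let $Y$ be the result, and let $B_Y\ge0$ be the pushforward of $C$. Then $Y$ is
klt and $\QQ$-factorial, and $K_Y+B_Y\sim_{\QQ}0/Z'$. By the negativity lemma,
$(Y,B_Y)$ and $(W,C)$ have the same log discrepancies. So $(Y,B_Y)$ is lc.

\medskip
\emph{Step~3}.
Apply Step~2 with $\mathcal P=\{E\}$, and take a dlt model of the resulting pair
\cite[Lemma~3.14]{BQ26}. All divisors extracted have coefficient one, so the new
fibration is minimal along $T'$. This proves the first assertion. The geometric
components of the generic fibre of $E\to T'$ form an orbit of its group
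$\Gamma$. Hence
\begin{equation}\label{e-E}
\nn(E/T')\quad\text{divides}\quad|\Gamma|.
\end{equation}
If $S=E$ we are done, so assume $S\ne E$.

\medskip
\emph{Step~4}.
We compare $S$ with $E$ through their intersection. Let $(Y,B_Y)$ be given by
Step~2 with $\mathcal P=\{E,S\}$, and put $\kappa=k(T')$. The fibre $Y_\kappa$
is connected and $S$ is $\QQ$-Cartier. So $E\cap S$ has an irreducible component
$J$ that maps onto $T'$ and has codimension two in $Y$. Choose a prime divisor
$J'\subset E^{\nor}$ over $J$. By Lemma~\ref{l-codim2}(2), it has coefficient
$\ge t$ in $B_{E^{\nor}}$.

Let $\kappa_E$ be the algebraic closure of $\kappa$ in $k(E)$. The generic fibre
of $(E^{\nor},B_{E^{\nor}})\to T'$ is a projective lc pair of dimension $d$ over
$\kappa_E$, and its log canonical divisor is $\QQ$-linearly trivial.
Theorem~\ref{t-horizontal} gives $\nn(J'/T')=a\cdot\nn(E/T')$ for an integer
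$a\le H(d,t)$. Since $k(J)\subseteq k(J')$,
\begin{equation}\label{e-J}
\nn(J/T')\quad\text{divides}\quad a\cdot\nn(E/T').
\end{equation}

\medskip
\emph{Step~5}.
Choose irreducible components $J_0\subset S_0$ of $J_{\bar\kappa}$ and
$S_{\bar\kappa}$. Take an \'etale neighbourhood of the generic point of $T'$
whose residue field splits all components of $J_{\bar\kappa}$ and
$S_{\bar\kappa}$. After this base change $Y$ is still klt and $(Y,B_Y)$ is still
lc, and the components of $S_{\bar\kappa}$ come from distinct prime divisors. By
Lemma~\ref{l-codim2}(1), at most $2/t$ of them contain $J_0$.

The Galois orbit of the pair $(J_0,S_0)$ therefore has $b\cdot\nn(J/T')$
elements for an integer $b\le2/t$. It maps equivariantly onto the orbit of
$S_0$, so $\nn(S/T')$ divides $b\cdot\nn(J/T')$. By \eqref{e-J} and \eqref{e-E},
$\nn(S/T')$ divides $ab\,|\Gamma|$, which divides $A(d,t)\cdot|\Gamma|$.
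\end{proof}

\section{\bf Proof of main results}

\subsection{Splitting of degenerate fibres}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Take $N(d)=C(d)!$ and combine Propositions~\ref{p-stabiliser}
and~\ref{p-euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-uniform}]
In case (i), $e(F)=1$. In case (ii), $e(F)\le|\chi(\OO_F)|\le2^d$ by
Lemma~\ref{l-hodge}.

In case (iii), Lemma~\ref{l-dual} shows that $\DD$ has no rational cohomology in
odd degrees. Since $\DD$ is connected, Lemma~\ref{l-dual}, \eqref{e-weight} and
Lemma~\ref{l-hodge} give
\[ 1\le\chi(\DD)\le\sum_ih^i(F,\OO_F)\le2^d. \]
In each case the bound now follows from Theorem~\ref{t-main}.
\end{proof}

\subsection{Vertical divisors}

\begin{proof}[Proof of Theorem~\ref{t-vertical}]
Let $d$ be the relative dimension, and put
\[ M(n,t)\coloneqq\prod_{j=1}^nA(j,t)\cdot N(j)\cdot H'(j,t)!\,. \]

\emph{Step~1}.
We replace $T$ by a divisor. The valuation of $S$ restricts on $k(Z)$ to a
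positive multiple of the valuation of a prime divisor $T'$ over $Z$ with centre
$T$. If $T$ is a divisor, take $Z'=Z$ and $T'=T$.

Otherwise, shrink $Z$ so that $(Z,\Delta)$ is klt. Adjunction for fibre spaces
gives a generalised lc pair $(Z,B_Z+\mathbf M)$ \cite[Theorem~2.39]{BQ26}. By
the definition of the discriminant, its log discrepancy at $T'$ is the lc
threshold of the pullback of $T'$ over the generic point of $T'$. Since $S$ is a
component of this pullback, the threshold is $\le1-t$.

By \cite[Lemma~3.14]{BQ26}, there is a crepant birational contraction
$(Z',B_{Z'}+\mathbf M)\to Z$ whose exceptional divisors are $T'$ and possibly
some divisors with coefficient one. All of them have positive coefficient, and
$Z$ is of Fano type over itself. Hence $Z'$ is of Fano type over $Z$
\cite[Lemma~2.50]{BQ26}. Theorem~\ref{t-birational} gives
\begin{equation}\label{e-base}
\nn(T'/T)\le H'(\dim Z,t).
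\end{equation}

\medskip
\emph{Step~2}.
If $d=0$, then $\nn(S/T')=1$. If $d\ge1$, then Proposition~\ref{p-model} and
Theorem~\ref{t-main} show that $\nn(S/T')$ divides
$A(d,t)\cdot N(d)\cdot e(F)$. By \eqref{e-tower} and \eqref{e-base}, $\nn(S/T)$
divides $M(n,t)\cdot e(F)$. In cases (i) and (ii) we have $e(F)\le2^d$, as
above.

When $T$ is a divisor, the factor \eqref{e-base} is absent, so only the relative
dimension enters. In case (iii), we combine Proposition~\ref{p-model} with
Theorem~\ref{t-uniform}. This is allowed because condition (iii) is birationally
invariant.
\end{proof}

\subsection{Finite group actions}

\begin{proof}[Proof of Corollary~\ref{c-group}]
Let $k$ be the ground field and $V$ a faithful representation of $G$. Put
$L=k(V)$ and $k'=L^G$, so that $L/k'$ is Galois with group $G$. Twisting by this
extension gives
\[ X'\coloneqq(X\otimes_kL)/G\longrightarrow Z\otimes_kk', \]
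with a boundary $B'$ induced by $B$. Over $L$, this becomes the base change of
$(X,B)\to Z$. So it is a log Calabi-Yau fibration over $k'$, with the same value
of $\chi(\OO_F)$.

The orbit of a vertical component $S$ of $B$ descends to a component $S'$ of
$B'$ with the same coefficient. The image $T'$ of $S'$ is a $k'$-point, and
$\nn(S'/T')$ is the size of the orbit. Apply Theorem~\ref{t-vertical}.
\end{proof}

\begin{example}\label{ex-sharp}
The unboundedness found in \cite{BQ25b} can be compared with $e(F)$ as follows.
For $m\ge5$, let $X\to Z=X_1(m)$ be the elliptic modular surface over $\CC$.
There is a cusp with fibre of type $I_m$ at which the universal section of order
$m$ generates the component group. Let $B$ be this fibre. Translation by the
section permutes its $m$ components cyclically.

Twist by $G=\ZZ/m$ as in the last proof. Then $B$ becomes a prime divisor $S'$
with $\nn(S'/T')=m$, so $|\Gamma|\ge m$ on a dlt model. The new generic fibre
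acquires a point over an extension of degree $m$, so $e(F)$ divides $m$. Thus
the factor $e(F)$ in Theorems~\ref{t-main} and~\ref{t-vertical} cannot be
replaced by any function of $e(F)$ of slower than linear growth.
\end{example}

\end{document}
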